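\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{THEOREM}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Bound states of the Dirac electron in zero-gravity Kerr--Newman spacetime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kiessling and Tahvildar-Zadeh proved, under two smallness conditions, that the Dirac Hamiltonian of an electron of mass $m$ in the zero-gravity Kerr--Newman spacetime has a nonempty point spectrum contained in $(-m,m)$. A short proof is given which needs neither condition. For every ring radius and every nonzero charge, each azimuthal partial wave has infinitely many eigenvalues; they lie in $(-m,m)$ and accumulate exactly at $\pm m$. Existence follows from a compactness argument and one family of trial functions, and a monotone quantity excludes embedded and threshold eigenvalues together. The conclusion is also shown to be independent of the axisymmetric self-adjoint boundary condition at the ring.
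\end{abstract}

\section{Introduction}

Since the work of Chandrasekhar \cite{Cha}, Page \cite{Page} and Toop \cite{Toop} in 1976, the bound states of Dirac's equation on a Kerr--Newman background have usually been sought by separating variables. The radial and angular equations which result both contain the energy $E$ and a separation constant, so that one faces a two-parameter eigenvalue problem.

Kiessling and Tahvildar-Zadeh \cite{KTZ} took up this problem for the zero-gravity Kerr--Newman (z$G$KN) spacetime \cite{TZ}. It consists of two flat sheets joined through a ring of radius $|a|$, whose charge appears as $Q\neq0$ in one sheet and as $-Q$ in the other. Their principal result, Theorem 2.4 of \cite{KTZ}, concerns an electron of mass $m$ and charge $-e$: if
\begin{equation}\label{small}
2m|a|<1\qquad\mbox{and}\qquad |eQ|<\sqrt{2m|a|(1-2m|a|)},
\end{equation}
then the point spectrum is nonempty and lies in the open interval $(-m,m)$.\footnote{That $Q\ne0$ is a standing assumption there; see \cite[Sect.~5]{KTZ} and the restatement in \cite[Sect.~1]{KLT}.} The proof converts the separated equations into flows on two cylinders. It analyzes their nullclines, constructs heteroclinic orbits by means of barriers and winding numbers, and matches the two parameters by a contraction argument. Kiessling, Ling and Tahvildar-Zadeh \cite{KLT} developed this method further. They obtained infinitely many bound states, classified by winding numbers, for $m|a|<1-1/\sqrt2$ and $0<eQ<1/2$. We know of no other proof.

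In this paper we avoid the two-parameter problem altogether. A compactness argument shows that each partial wave has discrete spectrum in $(-m,m)$, so it suffices to find \emph{any} spectrum there. This can be done far from the ring, where a wave packet of size $L$ gains a Coulomb energy of order $1/L$ at a kinetic cost of order $1/L^2$. Variables are separated only to exclude eigenvalues with $|E|\geq m$, and there $E$ is given, so nothing has to be matched. The conditions \eqref{small} play no role.

The techniques are classical. Our compactness lemma adapts an argument of Winklmeier and Yamada \cite{WY} for the black hole exterior. Dilated trial functions are the standard tool for long-range Schr\"odinger operators \cite[Thm.~XIII.6]{RS}, and locating spectrum by a quadratic polynomial in the operator is the device behind the Kato--Temple bounds \cite{Kato49}. For the accumulation of eigenvalues of other Dirac operators at the edges of the gap, see \cite{GL,CS}. Our monotone quantity is of the kind used by Kato \cite{Kato59} and Weidmann \cite{Wei}.

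One point in \cite{KTZ} needs correction. Theorem 2.2 there asserts essential self-adjointness on bispinors supported away from the ring, and this turns out to fail (Proposition \ref{prop:notesa}). We therefore specify the self-adjoint operator explicitly. It is the one whose eigenfunctions are constructed in \cite{KTZ,KLT}, and we check afterwards that every other axisymmetric choice gives the same theorem.

Section 2 states the results, and sections 3, 4 and 5 prove them. Section 6, on which these proofs do not depend, treats the other self-adjoint extensions. Section 7 lists some open problems.

\section{Formulation of the main results}

\subsection{Dirac's equation on z$G$KN}

\subsubsection{The partial wave operators}

We set $\hbar=c=1$ and fix $m>0$, $a\in\RR\setminus\{0\}$ and $\gamma:=-eQ\in\RR\setminus\{0\}$. In oblate spheroidal coordinates, with $r\in\RR$ and $\varpi:=\sqrt{r^2+a^2}$, the metric and the electromagnetic potential are
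\[
ds^2=dt^2-\varpi^2\sin^2\theta\,d\varphi^2-(r^2+a^2\cos^2\theta)\Big(\frac{dr^2}{\varpi^2}+d\theta^2\Big),
\qquad
\mathbf{A}=-\frac{Qr\,(dt-a\sin^2\theta\,d\varphi)}{r^2+a^2\cos^2\theta}.
\]
In the strip $\Sigma:=\RR\times(0,\pi)$ of the variables $(r,\theta)$, the ring is the point $p:=(0,\pi/2)$. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ we form the $4\times4$ matrices
\[
\alpha^k:=\begin{pmatrix}\sigma_k&0\\0&-\sigma_k\end{pmatrix},\qquad
\beta:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tilde\beta:=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
These five matrices are Hermitian, have square $1$, and anti-commute pairwise.

In the frame of \cite[Sects.~2.1 and 4]{KTZ}, Dirac's equation for a partial wave $e^{i\kappa\varphi}\psi(t,r,\theta)$, $\kappa\in\ZZ+\frac12$, reads $i\p_t\psi=\hat M^{-1}\fH\psi$, where
\begin{gather}
\fH:=-i\alpha^3\p_r+\frac{T+mr\beta+ma\cos\theta\,\tilde\beta}{\varpi}+\frac{a\kappa+\gamma r}{\varpi^2},\label{H}\\
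T:=-i\alpha^1\p_\theta+\frac{\kappa}{\sin\theta}\,\alpha^2,\qquad
\hat M:=1+\frac{a\sin\theta}{\varpi}\,\alpha^2.\label{TM}
\end{gather}
Apart from textbook analysis, we use one quoted result. It concerns the free Dirac operator of the round two-sphere; see \cite[Lemma 2.3]{WY}, where it is stated in a different constant basis of $\CC^2$, and also \cite{BSW}.

\begin{thm*}
For $\kappa\in\ZZ+\frac12$ the operator $-i\sigma_1\p_\theta+(\kappa/\sin\theta)\sigma_2$ on $C_c^\infty((0,\pi);\CC^2)$ is essentially self-adjoint in $L^2((0,\pi),d\theta;\CC^2)$, and its closure has compact resolvent.
\end{thm*}

The same is then true of $T$ in $\cK:=L^2((0,\pi),d\theta;\CC^4)$, and we keep the letter $T$ for the closure. For real $E$,
\begin{gather}
\fH-E\hat M=-i\alpha^3\p_r+\frac{A_E+mr\beta}{\varpi}+\frac{a\kappa+\gamma r}{\varpi^2}-E,\label{pencil}\\
A_E:=T+ma\cos\theta\,\tilde\beta-Ea\sin\theta\,\alpha^2.\notag
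\end{gather}
We need only these facts about $A_E$: it is independent of $r$, it anti-commutes with $\alpha^3$ and $\beta$, and, being a bounded symmetric perturbation of $T$, it is self-adjoint with compact resolvent.

\subsubsection{A Hilbert space and a domain for $\hat H$}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2:=L^2(\Sigma,dr\,d\theta;\CC^4)$. The physical Hilbert space $\sH_\kappa$ of a partial wave is the weighted space with inner product
\[
\langle\psi,\phi\rangle_{\hat M}:=\int_\Sigma\psi^\dag\hat M\phi\,dr\,d\theta .
\]
The eigenvalues of $\hat M$ are $1\pm|a|\sin\theta/\varpi$. Thus $0<\hat M<2$ except at $p$, where $\hat M$ degenerates. In particular, the inclusion $L^2\to\sH_\kappa$ and the map $\hat M:\sH_\kappa\to L^2$ are bounded.

The coefficients of $\fH$ are smooth on all of $\Sigma$, including $p$. Taking derivatives in the sense of distributions on $\Sigma$, we let
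\[
W:=\{\psi\in L^2\ |\ \fH\psi\in L^2\},
\]
with the graph norm, and define
\begin{equation}\label{dom}
\hat H_\kappa:=\hat M^{-1}\fH,\qquad \dom\hat H_\kappa:=\{\psi\in W\ |\ \hat M^{-1}\fH\psi\in\sH_\kappa\}.
\end{equation}
This domain contains the dense subspace $C_c^\infty(\Sigma\setminus\{p\};\CC^4)$. The Dirac Hamiltonian is $\hat H:=\bigoplus_\kappa\hat H_\kappa$ on $\sH:=\bigoplus_\kappa\sH_\kappa$.

By \eqref{dom}, the eigenfunctions of $\hat H_\kappa$ are the $L^2$ solutions of $\fH\psi=E\hat M\psi$ on the whole strip. They include the separated bound states of \cite{KTZ,KLT}, whose radial factors solve the radial equation on the whole line. For the converse see Remark \ref{rem:sep}.

\subsection{Statement of the Main Theorems}

The following statements hold for all $m>0$, $a\neq0$, $eQ\neq0$ and $\kappa\in\ZZ+\frac12$.

\begin{thm}\label{thm:sa}
The operator $\hat H_\kappa$ is self-adjoint. Its spectrum in $(-m,m)$ consists of isolated eigenvalues of finite multiplicity.
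\end{thm}

\begin{thm}\label{thm:cont}
No real $E$ with $|E|\geq m$ is an eigenvalue of $\hat H_\kappa$, and every such $E$ lies in its spectrum.
\end{thm}

\begin{thm}\label{thm:pt}
The point spectrum of $\hat H$ on $\sH$ is an infinite subset of the open interval $(-m,m)$. The eigenvalues of each $\hat H_\kappa$ accumulate at $m$ and at $-m$, and nowhere else.
\end{thm}

Theorem \ref{thm:pt} contains Theorem 2.4 of \cite{KTZ}. In the proofs $\kappa$ is fixed, and $C$ denotes positive constants which may change from line to line.

\section{Proof of Theorem \ref{thm:sa} (Self-adjointness; discreteness in the gap)}

We work in $L^2$ with $\fH-z\hat M$, for which the degeneracy of $\hat M$ is harmless. Let
\[
D:=-i\alpha^3\p_r+\varpi^{-1}T,
\]
so that $\fH-D$ is a bounded Hermitian matrix function.

\begin{lem}\label{lem:D}
The operator $D$ on $C_c^\infty(\Sigma;\CC^4)$ is essentially self-adjoint in $L^2$, and its closure has domain $W$. Multiplication by $\varpi^{-1}$ is compact from $W$ to $L^2$.
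\end{lem}

\begin{proof}
Decompose $\cK$ into the eigenspaces $\cK_j$ of $T^2$, with eigenvalues $\tau_j^2$, where $0\le\tau_j\to\infty$. They are finite-dimensional and invariant under $T$ and $\alpha^3$. On $L^2(\RR;\cK_j)$ the expression $D$ is a bounded perturbation of $-i\alpha^3\p_r$. So it defines a self-adjoint operator $D_j$ with domain $H^1(\RR;\cK_j)$ and core $C_c^\infty(\RR;\cK_j)$. Since $C_c^\infty((0,\pi);\CC^4)$ is a core for $T$, the closure of $D$ is a symmetric extension of the self-adjoint operator $\bigoplus_jD_j$, and hence equals it. Its domain is therefore that of the adjoint, which is $W$.

For $y\in C_c^\infty(\RR;\cK_j)$, because $i\alpha^3T$ is Hermitian on $\cK_j$ with norm $\tau_j$,
\[
\|D_jy\|^2=\|y'\|^2+\tau_j^2\|\varpi^{-1}y\|^2+\int_\RR\varpi^{-1}\frac{d}{dr}(y,i\alpha^3Ty)_\cK\,dr
\geq(\tau_j^2-\tau_j)\|\varpi^{-1}y\|^2 .
\]
Here we integrated by parts and used $|(\varpi^{-1})'|\leq\varpi^{-2}$. Thus the norms of the operators $\varpi^{-1}(D_j+i)^{-1}$ tend to zero. Each of them is compact by Rellich's theorem, as $\varpi^{-1}$ vanishes at infinity. Hence their direct sum is compact.
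\end{proof}

Since $\beta$ anti-commutes with $D$, we have $\|(D+m\beta)\psi\|^2=\|D\psi\|^2+m^2\|\psi\|^2$ on $W$. The resolvent set of $D+m\beta$ therefore contains the connected open set
\[
\Omega:=\CC\setminus\{E\in\RR\ |\ |E|\geq m\}.
\]
The mass term of $\fH$ has opposite signs at the two ends $r\to\pm\infty$. To reproduce this, choose a smooth $u:\RR\to\CC$ with $|u|=1$ and $u(r)=\sgn r$ for $|r|\geq1$, and put
\[
U:=\diag(1,1,u,u),\qquad \fH_0:=U(D+m\beta)U^*.
\]
As $U$ commutes with the $\alpha^k$, the difference $\fH_0-D$ is a bounded matrix function, equal to $m\sgn(r)\beta$ for $|r|\geq1$. So $\fH_0$ has domain $W$, and the matrix functions $\fH-\fH_0$ and $\hat M-1$ are bounded by $C\varpi^{-1}$. For $z\in\Omega$ we may write
\[
\fH-z\hat M=\big(1+K(z)\big)(\fH_0-z),\qquad K(z):=\big(\fH-\fH_0-z(\hat M-1)\big)(\fH_0-z)^{-1}.
\]
The operator $K(z)$ is analytic in $z$, and compact by Lemma \ref{lem:D}.

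If $z\notin\RR$, then $\fH-z\hat M:W\to L^2$ is injective, since $(\psi,\fH\psi)$ is real and $(\psi,\hat M\psi)>0$ for $\psi\neq0$. By the Fredholm alternative it is bijective. The analytic Fredholm theorem \cite[Thm.~VI.14]{RS} now shows that it is bijective for all $z\in\Omega$ outside a set with no accumulation point in $\Omega$. Whenever it is bijective, $\hat H_\kappa-z$ has the bounded inverse
\begin{equation}\label{res}
(\hat H_\kappa-z)^{-1}=(\fH-z\hat M)^{-1}\hat M .
\end{equation}
Indeed, $\hat H_\kappa-z$ is then injective, and for $f\in\sH_\kappa$ the function $\psi:=(\fH-z\hat M)^{-1}\hat Mf\in W$ satisfies $\hat M^{-1}\fH\psi=z\psi+f\in\sH_\kappa$.

Finally, $\hat H_\kappa$ is symmetric because $\langle\phi,\hat H_\kappa\psi\rangle_{\hat M}=(\phi,\fH\psi)$. By \eqref{res} with $z=\pm i$ it is self-adjoint. Its spectral points $E\in(-m,m)$ are isolated, hence eigenvalues, and their multiplicity is $\dim\ker(1+K(E))<\infty$. \qed

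\section{Proof of Theorem \ref{thm:cont} (Continuous spectrum and thresholds)}\label{sec:cont}

Let $|E|\geq m$. We look at the sheet in which the Coulomb tail pulls the energy from $E$ toward the gap. To this end we set
\begin{equation}\label{signs}
s:=\sgn E,\qquad \nu:=-s\sgn\gamma,\qquad x:=\nu r,\qquad\mbox{so that}\quad s\gamma r=-|\gamma|x .
\end{equation}

\subsection{Absence of eigenvalues}\label{sec:absence}

Suppose $\psi\in L^2$ solves $(\fH-E\hat M)\psi=0$. Let $\Pi$ be the orthogonal projection of $\cK$ onto an eigenspace of $A_E^2$, with eigenvalue $\lambda^2$. It has finite rank and commutes with $A_E$, $\alpha^3$ and $\beta$. These eigenspaces span $\cK$, so it suffices to show that $y:=\Pi\psi$ vanishes.

Test the equation against products $f(r)g(\theta)$ with $f\in C_c^\infty(\RR)$ and $g\in\Pi\cK\subset\dom T$. By \eqref{pencil}, $y$ is a weak, hence smooth, solution on $\RR$ of the finite linear system
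\begin{equation}\label{ode}
-is\nu\varpi\,\alpha^3y'=By,\qquad
B(x):=|E|\varpi+\frac{|\gamma|x-sa\kappa}{\varpi}-s\,(A_E+\nu mx\beta),
\end{equation}
where the prime now means $d/dx$. On $\Pi\cK$ the operator $B$ is Hermitian, and we have $(A_E+\nu mx\beta)^2=\lambda^2+m^2x^2$. Therefore, as $x\to+\infty$,
\[
B\geq(|E|-m)x+|\gamma|+O(x^{-1}),\qquad B'=|E|-s\nu m\beta+O(x^{-2}).
\]
Since $|E|\geq m$ and $\gamma\neq0$, there are $x_0,C>0$ such that
\begin{equation}\label{B}
\tfrac12|\gamma|\leq B\leq Cx\qquad\mbox{and}\qquad B'\geq-Cx^{-2}B\qquad\mbox{for } x\geq x_0 .
\end{equation}

Consider $F:=(y,By)_\cK$. By \eqref{ode} the number $(y',By)_\cK$ is purely imaginary, so
\[
F'=(y,B'y)_\cK\geq-Cx^{-2}F .
\]
Hence $e^{-C/x}F$ is nondecreasing on $[x_0,\infty)$. If $y(x_0)\neq0$, then $F$ stays above a positive constant, and \eqref{B} gives $\|y(x)\|_\cK^2\geq c/x$ with $c>0$. This contradicts $\psi\in L^2$. So $y(x_0)=0$, and $y\equiv0$ by uniqueness for \eqref{ode}.

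\subsection{The continuum}

This part is not needed for Theorem \ref{thm:pt}. Let $k:=\sqrt{E^2-m^2}$, so that $E$ is an eigenvalue of $k\alpha^3+m\beta$. Take $f\in C_c^\infty((1,2))$ and $\chi\in C_c^\infty((0,\pi);\CC^4)$, both of $L^2$ norm one, with $(k\alpha^3+m\beta)\chi=E\chi$. For $\psi:=L^{-1/2}f(r/L)e^{ikr}\chi(\theta)$, formula \eqref{pencil} gives $\|(\fH-E\hat M)\psi\|=O(L^{-1})$ as $L\to\infty$. On the support of $\psi$ we have $\hat M=1+O(L^{-1})$, so these functions form a Weyl sequence for $\hat H_\kappa$ at $E$. \qed

\section{Proof of Theorem \ref{thm:pt} (Point spectrum)}\label{sec:pt}

Let $E=m$ or $E=-m$, with $s,\nu,x$ as in \eqref{signs}, and let $0<\epsilon<m$. We show that $\hat H_\kappa$ has spectrum strictly between $E-s\epsilon$ and $E$.

Fix $f\in C_c^\infty((1,2))$ and $\chi\in C_c^\infty((0,\pi);\CC^4)$, both of $L^2$ norm one, with $\beta\chi=s\nu\chi$. For $L\geq2|a|$ put
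\[
\psi:=L^{-1/2}f(x/L)\,\chi(\theta),\qquad w:=(\fH-E\hat M)\psi .
\]
Then $\psi\in C_c^\infty(\Sigma\setminus\{p\};\CC^4)$, $\|\psi\|=1$ and $mr\beta\psi=Ex\psi$. By \eqref{pencil},
\[
w=\Big(-i\alpha^3\p_r+\frac{A_E}{\varpi}\Big)\psi
+\Big(\frac{a\kappa-s|\gamma|x}{\varpi^2}+E\Big(\frac{x}{\varpi}-1\Big)\Big)\psi .
\]
The first term has norm $O(L^{-1})$. It is orthogonal to $\psi$, because $\alpha^3$ and $A_E$ interchange the two eigenspaces of $\beta$. The scalar factor in the second term is $-s|\gamma|/x+O(L^{-2})$ for $L<x<2L$. Thus
\[
\|w\|\leq\frac CL,\qquad s\,(w,\psi)\leq-\frac{|\gamma|}{2L}+\frac{C}{L^2}.
\]
Now $(\hat H_\kappa-E)\psi=\hat M^{-1}w$, and $\hat M^{-1}\leq2$ on the support of $\psi$. For large $L$ we obtain
\begin{equation}\label{key}
\big\langle(\hat H_\kappa-E)\psi,(\hat H_\kappa-E+s\epsilon)\psi\big\rangle_{\hat M}
=(w,\hat M^{-1}w)+s\epsilon\,(w,\psi)
\leq\frac{C}{L^2}-\frac{\epsilon|\gamma|}{2L}<0 .
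\end{equation}
The left side is the integral of $(\mu-E)(\mu-E+s\epsilon)$ against the spectral measure of $\psi$. This polynomial in $\mu$ is negative only strictly between its roots, so $\hat H_\kappa$ has a spectral point there.

By Theorem \ref{thm:sa} that point is an eigenvalue. As $\epsilon$ was arbitrary, the eigenvalues of $\hat H_\kappa$ accumulate at both $m$ and $-m$. They all lie in $(-m,m)$ by Theorem \ref{thm:cont}, and have no other accumulation point by Theorem \ref{thm:sa}. The point spectrum of $\hat H$ is the union of those of the $\hat H_\kappa$, which finishes the proof. \qed

\begin{rem}\label{rem:sep}
Every eigenvalue $E$ has an eigenfunction of the separated form used in \cite{KTZ}. The self-adjoint operator $i\alpha^3\beta A_E$ has compact resolvent and commutes with $\alpha^3$ and $\beta$. So $\ker(\alpha^3-1)\subset\cK$ has an orthonormal basis of its eigenvectors $g=(S_1,0,0,S_2)$. The planes spanned by $g$ and $\beta g$ decompose $\cK$ and are invariant under $\alpha^3$, $\beta$ and $A_E$. By \eqref{pencil}, each nonzero projection of an eigenfunction onto one of them is again an eigenfunction. It has the form $R_1(r)g+R_2(r)\beta g=(R_1S_1,R_2S_2,R_2S_1,R_1S_2)$.
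\end{rem}

\begin{rem}
The sheet-swapping conjugation $\psi\mapsto\beta\,\overline{\psi(-r,\pi-\theta)}$ of \cite[Sect.~3]{KTZ} commutes with $\hat M$ and carries $\fH$ for $\kappa$ into $-\fH$ for $-\kappa$. It therefore respects \eqref{dom}, and the spectrum of $\hat H$ is symmetric about zero, as found there.
\end{rem}

\section{Other boundary conditions at the ring}

Let $\hat H_\kappa^{\min}$ be the restriction of $\hat H_\kappa$ to $C_c^\infty(\Sigma\setminus\{p\};\CC^4)$. Near $p$ we use coordinates $(\xi,\theta)$ with $r=|a|\sinh\xi$, and write $d$ for the Euclidean distance from $p$ in these coordinates. We fix a small closed disc $N\subset\Sigma$ around $p$ and a smooth cutoff $\eta$, supported in $N$ and equal to $1$ near $p$. With $P_\pm:=\frac12(1\pm\sgn(a)\alpha^2)$, the matrix $\hat M$ is bounded above and below on $N$ by positive multiples of $P_++d^2P_-$.

\begin{prop}\label{prop:all}
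Theorems \ref{thm:sa}--\ref{thm:pt} remain true if each $\hat H_\kappa$ is replaced by an arbitrary self-adjoint extension of $\hat H_\kappa^{\min}$.
\end{prop}

\begin{proof}
A deficiency vector $\phi\in\sH_\kappa$ solves $(\fH\mp i\hat M)\phi=0$ away from $p$, and $d\cdot\phi$ is square integrable on $N$. Pairing $\phi$ with $g-g(p)\eta$, for test functions $g$, extends it to a distribution $\tilde\phi$ on $\Sigma$ of order at most one. Then $(\fH\mp i\hat M)\tilde\phi$ lies in the finite-dimensional space of distributions of order at most two supported at $p$. If it vanishes, then $\tilde\phi$ is smooth by elliptic regularity, so $\phi\in\dom\hat H_\kappa$, and $\phi=0$ by self-adjointness. Hence the deficiency indices are finite, and all self-adjoint extensions have the same essential spectrum.

The trial functions of section \ref{sec:pt} lie in the domain of $\hat H_\kappa^{\min}$, so \eqref{key} holds for every extension. If $\psi$ is an eigenfunction of an extension with $|E|\geq m$, the argument of section \ref{sec:absence}, applied on the half-line $x>|a|$, shows that $\psi=0$ there. But $\psi$ solves an elliptic system with analytic coefficients on the connected set $\Sigma\setminus\{p\}$. It is therefore analytic, and vanishes identically.
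\end{proof}

\begin{prop}\label{prop:notesa}
The smooth elements of $\dom\hat H_\kappa$ which vanish near $p$ do not form a core for $\hat H_\kappa$. In particular, $\hat H_\kappa^{\min}$ is not essentially self-adjoint.
\end{prop}

\begin{proof}
On $N$ the operator $\varpi\fH$ differs from $D_0:=-i\alpha^3\p_\xi-i\alpha^1\p_\theta$ by a smooth matrix function. Since $D_0^2=-\Delta$, a fundamental solution of $D_0$ is $-\frac1{2\pi}D_0\log d$. It is $O(1/d)$ and, being a combination of $\alpha^1$ and $\alpha^3$, it interchanges the ranges of $P_+$ and $P_-$. Representing $\eta\psi$ by means of it, we find for smooth $\psi\in\dom\hat H_\kappa$ that
\[
|P_+\psi(p)|\leq C\int_N\frac{|P_-\fH\psi|+|\psi|}{d}
\leq C\big(\|d^{-1}P_-\fH\psi\|_{L^2(N)}+\|\psi\|_{L^4(N)}\big).
\]
The first norm is at most $C\|\hat H_\kappa\psi\|_{\hat M}$, because $\|\hat H_\kappa\psi\|^2_{\hat M}=\int(\fH\psi)^\dag\hat M^{-1}\fH\psi$. The second is at most $C\|\psi\|_W$ by interior elliptic regularity and the Sobolev inequality, and \eqref{res} is bounded from $\sH_\kappa$ to $W$. Consequently
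\begin{equation}\label{trace}
|P_+\psi(p)|\leq C\|(\hat H_\kappa-i)\psi\|_{\hat M}.
\end{equation}
Now take $\psi_0:=\eta\,(c_0+\xi c_1)$ with $c_0,c_1\in\CC^4$ and $P_+c_0\neq0$. As $\alpha^3$ is invertible, $c_1$ can be chosen so that $(\fH\psi_0)(p)=0$. Then $\fH\psi_0=O(d)$, and so $\psi_0\in\dom\hat H_\kappa$. By \eqref{trace}, $\psi_0$ is not a graph norm limit of smooth functions vanishing near $p$.
\end{proof}

\begin{rem}
Taking Fourier components in $\varphi$ shows that $\hat H$ is likewise not essentially self-adjoint on smooth bispinors supported away from the ring. The argument in \cite[Sect.~4]{KTZ} treats $\fH$ in the unweighted space, in agreement with Lemma \ref{lem:D}, and then transfers the conclusion to $\hat M^{-1}\fH$. That transfer is valid when the weight is bounded below, as in \cite{WY}, but here the weight degenerates at the ring. The bound states constructed in \cite{KTZ,KLT} are not affected.
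\end{rem}

\section{Summary and Outlook}

For every ring radius and every nonzero charge, the Dirac Hamiltonian on z$G$KN has infinitely many eigenvalues, all in $(-m,m)$. They are produced by the Coulomb tails, one sheet accounting for the accumulation at $m$ and the other for that at $-m$. The same tails exclude $\pm m$ as eigenvalues. Our argument does not label the eigenvalues, and for that purpose the winding numbers of \cite{KLT} give more information. We end with two questions.

\begin{itemize}
\item \textbf{Problem 1}: Parametrize the self-adjoint extensions of $\hat H_\kappa^{\min}$, and determine how the individual eigenvalues depend on the extension.

\item \textbf{Problem 2}: Extend Theorem \ref{thm:pt} to the fields of \cite{KTZ} whose magnetic moment differs from $Qa$, which we have not considered. The additional term in $\fH$ is $O(r^{-2})$ at infinity, so \eqref{key} persists. It is unbounded at the ring and does not separate, so sections 3 and \ref{sec:cont} would need new arguments.
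\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BSW} D. Batic, H. Schmid and M. Winklmeier, On the eigenvalues of the Chandrasekhar--Page angular equation, \emph{J. Math. Phys.} \textbf{46} (2005), 012504.

\bibitem{Cha} S. Chandrasekhar, The solution of Dirac's equation in Kerr geometry, \emph{Proc. Roy. Soc. London A} \textbf{349} (1976), 571--575.

\bibitem{CS} J.-C. Cuenin and H. Siedentop, Dipoles in graphene have infinitely many bound states, \emph{J. Math. Phys.} \textbf{55} (2014); arXiv:1403.7160.

\bibitem{GL} M. Griesemer and J. Lutgen, Accumulation of discrete eigenvalues of the radial Dirac operator, \emph{J. Funct. Anal.} \textbf{162} (1999), 120--134.

\bibitem{Kato49} T. Kato, On the upper and lower bounds of eigenvalues, \emph{J. Phys. Soc. Japan} \textbf{4} (1949), 334--339.

\bibitem{Kato59} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, \emph{Comm. Pure Appl. Math.} \textbf{12} (1959), 403--425.

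\bibitem{KLT} M. K.-H. Kiessling, E. Ling and A. S. Tahvildar-Zadeh, On the discrete Dirac spectrum of a point electron in the zero-gravity Kerr--Newman spacetime, \emph{J. Math. Phys.} \textbf{63} (2022); arXiv:2112.00073.

\bibitem{KTZ} M. K.-H. Kiessling and A. S. Tahvildar-Zadeh, The Dirac point electron in zero-gravity Kerr--Newman spacetime, \emph{J. Math. Phys.} \textbf{56} (2015), 042303. Numbering refers to arXiv:1410.0419.

\bibitem{Page} D. N. Page, Dirac equation around a charged, rotating black hole, \emph{Phys. Rev. D} \textbf{14} (1976), 1509--1510.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and IV, Academic Press, 1980 and 1978.

\bibitem{TZ} A. S. Tahvildar-Zadeh, On a zero-gravity limit of the Kerr--Newman spacetimes and their electromagnetic fields, \emph{J. Math. Phys.} \textbf{56} (2015), 042501.

\bibitem{Toop} N. Toop, preprint, DAMTP, Cambridge, 1976 (as cited in \cite{KTZ}).

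\bibitem{Wei} J. Weidmann, Absolut stetiges Spektrum bei Sturm--Liouville-Operatoren und Dirac-Systemen, \emph{Math. Z.} \textbf{180} (1982), 423--427.

\bibitem{WY} M. Winklmeier and O. Yamada, A spectral approach to the Dirac equation in the non-extreme Kerr--Newman metric, \emph{J. Phys. A} \textbf{42} (2009), 295204. Numbering refers to their preprint \emph{On the local energy decay of solutions of the Dirac equation in the non-extreme Kerr--Newman metric, I}, arXiv:0802.0402.

\end{thebibliography}
\end{document}
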